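\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\logic}{\mathcal{L}}
\newcommand{\abs}[2]{\langle #1\rangle #2}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\Al}{\mathsf{Al}}
\newcommand{\Ct}{\mathsf{Ct}}
\newcommand{\Lg}{\mathsf{Large}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Full}{\mathsf{Full}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Elim}{\mathsf{Elim}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Decision Procedure for the First-Order Theory\\ of Nominal Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the first-order theory of finite terms with
binders, taken modulo $\alpha$-equivalence, is decidable.
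Quantifiers range over both terms and names.
Quantified names may be bound, swapped, tested for freshness and
substituted for one another, and the numbers of free names in terms may
be related in Presburger arithmetic.
The earlier procedures known to us either fix the names in advance or
treat only existential formulas.
Our proof eliminates quantifiers over terms.
A term that differs from a given one only in the occurrences of
boundedly many names is described by a finite table of counts, and a
large term unrelated to the given ones is described by how often each
name occurs in it.
It follows that the first-order theory of $\beta\eta$-equations between
simply typed $\lambda$-terms is decidable when quantified variables are
applied only to bound variables, even if these are repeated.
We also show that adding equality up to an arbitrary permutation of
names makes the theory undecidable, already for sentences with one
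universal quantifier.
\end{abstract}

\section{Introduction}\label{sec:intro}

Nominal terms represent syntax that contains binding
operators~\cite{gabbay02,pitts03}.
They extend first-order terms with names and with an abstraction
operator whose equality is $\alpha$-equivalence.
Statements about such terms routinely quantify over names.
This is how one says that a term is closed, that the free names of one
term are among those of another, or that one term arises from another by
identifying two names.
Universal quantifiers over terms arise as well, for instance when one
negates a definition or checks that a case analysis is
exhaustive~\cite{cheney17}.

For terms without binders, Mal'cev showed that the full first-order
theory is decidable~\cite{malcev71}; see also \cite{comon89,maher88}.
This paper settles the corresponding question for nominal terms.
Two kinds of partial answers have been given.
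When the names that are bound, swapped or tested are fixed in the
formula, procedures are known that accommodate universal quantifiers
over terms~\cite{ayala21,lugiez95}.
When these names may be variables, procedures are known for existential
problems~\cite{cheney10,lakin11,schmidt19}.
We know of no result that covers the combination.
Its difficulty is that a quantifier over names makes one formula speak
about all the free names of a term, so that a term is no longer
described by finitely many equations, disequations and freshness
constraints.

We prove that the combined theory is decidable, uniformly in the
signature.
The result holds for a language that is richer than the usual one in two
respects.
It allows finite sets of names to be counted, and it includes the
capture-avoiding substitution of one name for another.
The second addition is the more demanding one.
Unlike a swapping, such a substitution cannot be inverted, so an
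equation need not determine a variable that occurs in it.

The proof rests on a notion of distance.
Two terms are close if they have the same shape and differ only in the
occurrences of a few names.
A quantified term that is close to a known one can be replaced by a
finite table that counts their differences.
A large quantified term that is close to nothing else matters only
through the multiplicities of its free names, because there are many
mutually distant terms with those multiplicities.
A process resembling unification reduces every other situation to these
two.

Section~\ref{sec:terms} presents nominal terms and the combinatorial
facts about them that we need.
Section~\ref{sec:logic} describes the logic and a class of formulas
without term quantifiers.
Section~\ref{sec:procedure} reduces the former to the latter and thereby
proves the main result, Theorem~\ref{th:main}.
Section~\ref{sec:lambda} applies this result to typed $\lambda$-terms,
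and Section~\ref{sec:limit} shows that it does not extend to arbitrary
permutations.
Section~\ref{sec:conclusion} discusses earlier work and the sources of
the techniques that we use.

\section{Nominal Terms and the Representation of Binding}\label{sec:terms}

It will be convenient to view an $\alpha$-equivalence class as a tree
together with a labelling of its free leaves.
We set up this view in the first subsection.
The second subsection defines closeness and relates it to the
decomposition of terms.
The third shows that every large term has many distant variants.

\subsection{Signatures and Values}

\begin{definition}
A \emph{signature} consists of finitely many name sorts $\nu$, finitely
many data sorts $\delta$, and finitely many constructors
$f:\tau_1\times\cdots\times\tau_n\to\delta$ with $n\geq 0$, where sorts
are given by $\tau ::= \nu\mid\delta\mid\abs{\nu}{\tau}$.
Each name sort has its own countably infinite set of \emph{names}.
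Raw terms are built from names using constructors and abstractions
$\abs{a}{v}$, the latter having sort $\abs{\nu}{\tau}$ when $a$ has sort
$\nu$ and $v$ has sort $\tau$.
A \emph{value} is an $\alpha$-equivalence class of raw terms.
\end{definition}

A value is a finite tree whose nodes are constructors, binders and name
leaves.
Its \emph{size} is the number of these nodes.
A name leaf either refers to a binder above it or is free.
We call a free leaf a \emph{place} and the name that it carries its
\emph{label}.
The \emph{shape} of a value is obtained by forgetting the labels, while
retaining the sorts of places and the references to binders.
Values thus correspond exactly to shapes with a sort-respecting
labelling of their places.
We write $a\fresh v$ if no place of $v$ has the label $a$.

If $h$ is a sort-preserving function on names, then $h(v)$ is obtained
by applying $h$ to every label of $v$.
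The swapping $(a\ b)\cdot v$ and the capture-avoiding substitution
$v[a:=b]$ are special cases.
For a value $w$ of sort $\abs{\nu}{\tau}$ and any name $a$ of sort
$\nu$, the \emph{instantiation} $w\at a$ removes the root binder and
labels the leaves that referred to it with $a$.
We then have
\begin{equation}\label{eq:abs}
w=\abs{a}{v}\quad\mbox{if and only if}\quad a\fresh w\ \mbox{ and }\ w\at a=v.
\end{equation}

\subsection{Closeness and Decomposition}

\begin{definition}
Let $E$ be a finite set of names.
Values $v_1,\ldots,v_r$ are \emph{aligned over $E$} if they have the
same shape and, at each place, their labels are either all equal or all
in $E$.
Two values are \emph{$k$-close} if they are aligned over some set of at
most $k$ names.
\end{definition}

For a fixed $E$, alignment of two values is an equivalence relation, and
a list of values is aligned exactly when its members are pairwise
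aligned.
Alignment is preserved when $E$ is enlarged.
Hence, if $u$ is $k$-close to $v$ and $v$ is $l$-close to $w$, then $u$
is $(k+l)$-close to $w$.

We call a variable of a name sort a \emph{name variable} and a variable
of any other sort $\tau$ a \emph{term variable}.
The top part of a value is described by expressions of the following
kind.

\begin{definition}
\emph{Patterns} are the well-sorted expressions given by
\[ p ::= z\mid a\mid f(p_1,\ldots,p_n)\mid\abs{a}{p}, \]
where $z$ is a term variable and $a$ is a name variable.
The number of nodes of $p$ is written $|p|$.
A \emph{frame} is a pattern in which no variable occurs twice, counting
occurrences in binders.
Its term variables are its \emph{holes}.
The frame of a pattern is obtained by replacing each variable occurrence
with a new variable.
A \emph{decomposition} of a value $v$ along a frame $F$ is an assignment
under which $F$ has the value $v$.
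The values of the holes are its \emph{components}.
\end{definition}

In evaluating $\abs{a}{p}$, the binder captures every place in the value
of $p$ that is labelled by the value of $a$.
A value has a decomposition along $F$ exactly when its tree agrees with
$F$ outside the holes.
In that case the binders of $F$ may be given any distinct names of the
right sorts that are not free in the value.

\begin{lemma}\label{lem:frames}
Let $F$ be a frame.
\begin{enumerate}
\item Corresponding components in two decompositions of one value along
$F$ are $2|F|$-close.
\item If $v_1,\ldots,v_r$ are aligned over $E$ and one of them has a
decomposition along $F$, then they all have decompositions along $F$ in
which corresponding components are aligned over $E$.
\item If $v$ and $v'$ have decompositions along $F$ whose corresponding
components are $k$-close, then they have the same size.
If they also have the same shape, then they are $(k+2)|F|$-close.
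\end{enumerate}
\end{lemma}

\begin{proof}
The shape of a component is determined by the shape of the value.
Each place of the component is either a place of the value, with the
same label, or a leaf that refers to a binder of $F$, in which case it
carries the name given to that binder.
For (1), the components are therefore aligned over the set of names
given to the binders in the two decompositions.
For (2), we give the binders the same distinct names in all the
decompositions, choosing names that are free in no $v_i$.

For (3), close components have equal sizes, which gives the first claim.
Suppose that $v$ and $v'$ have the same shape.
Each of their places is a name leaf of $F$ or a place of a component.
They are thus aligned over the union of at most $|F|$ sets of at most
$k$ names together with the at most $2|F|$ labels at the name leaves of
$F$.
\end{proof}

\subsection{Variants of Large Values}

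\begin{definition}
For $N\geq 1$, the \emph{$N$-profile} of a value $v$ is the list of sets
$(X_1,\ldots,X_N)$, where $X_j$ contains the names that label at least
$j$ places of $v$.
\end{definition}

A profile may be shared by only finitely many values.
This happens, for example, for lists of distinct names.
The next theorem shows that a large value nevertheless shares its
profile with many values that are far from each other.

\begin{theorem}\label{th:variants}
Given a sort $\tau$ and positive integers $N$, $M$ and $Q$, we can
compute a number $H$ with the following property.
For each value $v$ of sort $\tau$ and size greater than $H$, there are
$M$ values of sort $\tau$ with the same $N$-profile as $v$, any two of
which either have different sizes, or have the same shape and are not
$Q$-close.
\end{theorem}

\begin{proof}
Let $\kappa$ be the number of name sorts and let $B=\kappa NM(Q+1)$.
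The sorts of the subtrees of values of sort $\tau$ lie in a computable
finite set, say with $s$ members.
Since arities are bounded, we can compute an $H$ such that every value
of sort $\tau$ and size greater than $H$ has a branch with more than
$s(BN+1)$ nodes.
Let $v$ be such a value.

Suppose first that $v$ has more than $B$ free names.
Classify them by their sort and by their number of occurrences,
truncated at $N$.
Some class contains $M(Q+1)$ names, which we arrange in $M$ blocks of
$Q+1$ names each.
Let $\pi$ shift these blocks cyclically and fix all other names.
The values $\pi^i(v)$ for $0\leq i<M$ have the shape and the $N$-profile
of $v$.
Two different powers among these disagree on every name in the blocks.
A set over which the two values are aligned must therefore contain all
these names, and so the values are not $Q$-close.

Suppose now that $v$ has at most $B$ free names.
Call a place \emph{rare} if its label occurs at fewer than $N$ places.
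There are at most $BN$ rare places.
Some branch has $BN+2$ nodes of the same sort.
Consecutive ones delimit $BN+1$ disjoint nonempty contexts, and one of
these, say $D$, contains no rare place.
Choose a raw representative $C[D[u]]$ of $v$ in which no binder carries
a free name of $v$, and consider the raw terms $C[D^i[u]]$ for
$1\leq i\leq M$.
In these terms every copy of a bound leaf is bound and every copy of a
free leaf is free.
The only names that gain places are those that already label at least
$N$ of them.
These $M$ terms thus have the $N$-profile of $v$, and their sizes are
distinct.
\end{proof}

\section{A Logic for Stating Properties of Nominal Terms}\label{sec:logic}

We now describe the logic $\logic$ that is to be decided.
We then introduce local formulas, which have no quantifiers over terms
but have more expressive atoms.
The section ends by showing that the atoms of $\logic$ can be expressed
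locally and that local sentences are decidable.

\subsection{The Formulas and Their Interpretation}

\begin{definition}
The terms of $\logic$ are the well-sorted expressions given by
\[ t ::= x\mid f(t_1,\ldots,t_n)\mid\abs{t_1}{t_2}\mid
        (t_1\ t_2)\cdot t_3\mid t_3[t_1:=t_2], \]
where $x$ is a name variable or a term variable.
There are also variables $X$ for finite sets of names and variables $n$
for natural numbers.
The atomic formulas are $t_1=t_2$, $t_1\fresh t_2$, and the
\emph{counting atoms} $a\in X$, $n=|X|_\nu$ and $n_1+n_2=n_3$.
Here $a$ is a name variable and $|X|_\nu$ is the number of names of sort
$\nu$ in $X$.
Formulas are built with the propositional connectives and with
quantifiers over variables of all these kinds.
A variable of sort $\tau$ ranges over all values of sort $\tau$.
\end{definition}

For example, $\forall a.\,(a\fresh y\supset a\fresh x)$ says that every
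free name of $x$ of the sort of $a$ is free in $y$.
The formula
\[ \exists b\,\exists y.\ b\neq a\wedge\neg(a\fresh y)\wedge
   \neg(b\fresh y)\wedge y[b:=a]=x \]
says that $a$ labels at least two places of $x$.
The fresh name quantifier of \cite{gabbay02} is definable, since it
amounts to an existential quantifier over a name that is fresh for the
other free variables.

\subsection{Local Formulas}

\begin{definition}
A \emph{reference} is a name variable, a term variable, or an expression
of the form $r.f_i$ or $r\at a$, where $r$ is a reference and $a$ is a
name variable.
The value of $r.f_i$ is the $i$th argument of the value of $r$ if the
root of that value is the constructor $f$, and is undefined otherwise.
An operation applied to an undefined reference is undefined.
\end{definition}

\begin{definition}
Let $\bar t=t_1,\ldots,t_r$ be a nonempty list of expressions of one
sort, let $\bar a$ be a possibly empty list of name variables, and let
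$\bar b=b_1,\ldots,b_r$ be name variables of one sort.
The \emph{comparison atoms} with \emph{arguments} $\bar t$ are the
following.
\begin{enumerate}
\item $\Al(\bar t;\bar a)$, which holds if the values of $\bar t$ are
defined and aligned over the values of $\bar a$.
\item $\Ct_n(\bar t;\bar a;\bar b)$ for a fixed $n\geq 1$, which holds
if $\Al(\bar t;\bar a)$ holds and there are at least $n$ places at which
the list of labels is $\bar b$.
\end{enumerate}
The atom $\mathsf{is}_f(r)$ holds if $r$ is defined and its root is $f$.
A \emph{local formula} is built from these atoms, with references as
arguments, and from equalities between name variables and counting
atoms, using connectives and quantifiers over names, sets and numbers.
\end{definition}

We write $r=r'$ for $\Al(r,r';)$ and $a\fresh r$ for
$\Al(r;)\wedge\neg\Ct_1(r;;a)$.
An equality between names of different sorts is allowed and is false.
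A comparison atom whose arguments are name variables concerns a single
place, and so it is equivalent to a Boolean combination of name
equalities.

A \emph{relabelling} is a list $[c_1:=d_1,\ldots,c_j:=d_j]$ of pairs of
name variables of matching sorts.
It denotes the function that sends a name to $d_i$ if $i$ is the first
index for which the name equals $c_i$, and that fixes all other names.
The following lemma shows that relabellings add nothing to comparison
atoms.

\begin{lemma}\label{lem:relabel}
Let $h_1,\ldots,h_r$ be relabellings.
A comparison atom with arguments $h_1(t_1),\ldots,h_r(t_r)$ is
effectively equivalent to a formula built with connectives and name
quantifiers from name equalities and comparison atoms with arguments
$t_1,\ldots,t_r$.
\end{lemma}

\begin{proof}
Let $\bar a$ be the list in the given atom and let $\bar a'$ extend it
with all the variables in the $h_i$.
The values of $t_i$ and $h_i(t_i)$ are aligned over $\bar a'$.
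Thus, if the $h_i(t_i)$ are aligned over $\bar a$, the $t_i$ are aligned
over $\bar a'$.
For a list of names $\bar l=l_1,\ldots,l_r$, write $h(\bar l)$ for
$h_1(l_1),\ldots,h_r(l_r)$.
The alignment of the $h_i(t_i)$ over $\bar a$ is then equivalent to the
conjunction of $\Al(\bar t;\bar a')$ with the following statement, for
each name sort: whenever $\Ct_1(\bar t;\bar a';\bar l)$ holds, the
entries of $h(\bar l)$ are all equal or all among $\bar a$.

Given this alignment, at least $n$ places carry $\bar b$ after
relabelling exactly when there are positive integers $n_1,\ldots,n_j$
with sum $n$ and distinct lists $\bar l_1,\ldots,\bar l_j$ such that
$h(\bar l_i)=\bar b$ and $\Ct_{n_i}(\bar t;\bar a';\bar l_i)$ hold for
each $i$.
There are finitely many choices of the $n_i$, and every condition on
$h(\bar l)$ used here is a Boolean combination of name equalities.
\end{proof}

Matching a reference against a frame is also a local matter.

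\begin{lemma}\label{lem:match}
Let $r$ be a reference and let $F$ be a frame of the same sort, with
holes $z_1,\ldots,z_j$ that do not occur in $r$.
We can compute a local formula $\mu$ and references $r_1,\ldots,r_j$,
none of which mention the holes, such that $r=F$ is equivalent to
$\mu\wedge z_1=r_1\wedge\cdots\wedge z_j=r_j$.
\end{lemma}

\begin{proof}
We use induction on $F$.
A hole or a name variable needs no work.
The equation $r=f(F_1,\ldots,F_n)$ is equivalent to
$\mathsf{is}_f(r)\wedge\bigwedge_i r.f_i=F_i$.
By (\ref{eq:abs}), the equation $r=\abs{c}{F'}$ is equivalent to
$c\fresh r\wedge r\at c=F'$.
\end{proof}

We will need to say that a list of sets is the profile of a large value.
For this we use Parikh's theorem~\cite{parikh66}: the vectors of letter
counts of the words of a context-free grammar form an effectively
semilinear set, which is therefore definable in Presburger arithmetic.

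\begin{lemma}\label{lem:large}
Given $\tau$, $N$ and $H$, we can compute a local formula
$\Lg_{\tau,H}(X_1,\ldots,X_N)$ that holds exactly when
$(X_1,\ldots,X_N)$ is the $N$-profile of a value of sort $\tau$ and size
greater than $H$.
\end{lemma}

\begin{proof}
Consider a grammar with a letter $o$ that counts nodes and a letter
$p_\nu$ that counts the places of each name sort $\nu$.
Its nonterminals are pairs $(\sigma,S)$, where $\sigma$ is a sort and
$S$ is the set of name sorts for which a binder is in scope.
The productions are
\[
\begin{array}{ll}
(\delta,S)\to o\,(\tau_1,S)\cdots(\tau_n,S)
  & \mbox{for each } f:\tau_1\times\cdots\times\tau_n\to\delta,\\
(\abs{\nu}{\sigma},S)\to o\,(\sigma,S\cup\{\nu\}),\\
(\nu,S)\to o\,p_\nu,\\
(\nu,S)\to o & \mbox{if }\nu\in S.
\end{array}
\]
Finitely many nonterminals are reachable from $(\tau,\emptyset)$.
By Parikh's theorem, we can define the set of vectors $(n_\nu)_\nu$ for
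which some shape of sort $\tau$ and size greater than $H$ has $n_\nu$
places of each sort $\nu$.
Such a shape has a labelling with profile $(X_1,\ldots,X_N)$ exactly
when $X_1\supseteq\cdots\supseteq X_N$ and, for each $\nu$, we have
$\sum_j|X_j|_\nu\leq n_\nu$, with equality if $|X_N|_\nu=0$.
\end{proof}

\subsection{From the Logic to Local Formulas}

The next two theorems leave the elimination of term quantifiers as the
only remaining task.

\begin{theorem}\label{th:translate}
Every formula of $\logic$ is effectively equivalent to one built from
local formulas with connectives and quantifiers.
\end{theorem}

\begin{proof}
By naming subterms with quantified variables, we may assume that every
atom other than a counting atom has one of the forms $y=x$, $a\fresh x$,
$y=f(\bar x)$, $y=\abs{a}{x}$, $y=(a\ b)\cdot x$ and $y=x[a:=b]$.
The first two are local.
The next two are treated as in the proof of Lemma~\ref{lem:match}.
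The last two are covered by Lemma~\ref{lem:relabel}.
\end{proof}

\begin{theorem}\label{th:base}
The truth of local sentences is decidable.
\end{theorem}

\begin{proof}
A local sentence contains no term variables.
Its references are thus name variables, and its comparison atoms reduce
to name equalities.
What remains is a sentence about finite sets and their cardinalities,
for which we use the classical translation into arithmetic
(cf.~\cite{feferman59}).
Treat names as singleton sets.
For the set variables $X_1,\ldots,X_k$ in scope, keep one number
variable for each name sort and each of the $2^k-1$ Venn regions inside
their union.
Every atom is a linear condition on these numbers and the number
variables of the sentence.
A quantifier over a further set splits each of these numbers into two
summands, and it picks for each sort an arbitrary number of names
outside the earlier sets.
The last choice is always possible because each sort has infinitely many
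names.
The result is a sentence of Presburger arithmetic, which is
decidable~\cite{presburger29}.
\end{proof}

\section{A Decision Procedure for the Logic}\label{sec:procedure}

In this section we transform a formula $\exists x.\,\varphi$, where
$\varphi$ is local and $x$ is a term variable, into a local formula.
The transformation works on configurations, which are blocks of
existential quantifiers that record which variables are known to be
close.
Section~\ref{ssec:config} defines them.
Section~\ref{ssec:disagree} identifies the ways in which further
variables might turn out to be close.
Section~\ref{ssec:generic} eliminates the quantifiers in the case that
none of these possibilities is realized and the unconstrained values are
large.
Section~\ref{ssec:refine} reduces all other cases to simpler
configurations.

\subsection{The Structure of Configurations}\label{ssec:config}

\begin{definition}
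A \emph{configuration} $\C$ consists of
\begin{enumerate}
\item a list $\bar e$ of name variables, its \emph{parameters};
\item a finite set $Z$ of term variables, its \emph{unknowns},
partitioned into \emph{classes} whose members have a common sort;
\item a reference $r_z$, containing no unknowns, for each member $z$ of
a subset of $Z$, the \emph{pinned} unknowns; and
\item a formula $\theta$ that is built like a local formula but may also
contain \emph{pattern atoms}, which are comparison atoms whose arguments
are patterns over $\bar e$ and $Z$.
\end{enumerate}
Unknowns occur in $\theta$ only in pattern atoms, and $\theta$ does not
rebind the parameters.
We associate two formulas with $\C$, in the second of which $K$ ranges
over the classes:
\begin{align*}
\Core(\C) &= \exists\bar e\,\exists Z.\
   \theta\wedge\textstyle\bigwedge_{z\ \mathrm{pinned}}z=r_z,\\
\Full(\C) &= \exists\bar e\,\exists Z.\
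   \theta\wedge\textstyle\bigwedge_{z\ \mathrm{pinned}}z=r_z
   \wedge\bigwedge_{K}\Al(K;\bar e).
\end{align*}
\end{definition}

Only the arguments of a pattern atom are restricted to $\bar e$ and $Z$.
Its lists $\bar a$ and $\bar b$ may contain any name variables,
including ones quantified inside $\theta$.

Our aim is to find a local formula that is implied by $\Full(\C)$ and
implies $\Core(\C)$.
When all classes are singletons these two formulas are equivalent.
The following theorem shows that this case suffices.

\begin{theorem}\label{th:initial}
Given a local formula $\varphi$ and a term variable $x$, we can compute
finitely many configurations $\C_i$, all of whose classes are
singletons, such that $\exists x.\,\varphi$ is equivalent to
$\bigvee_i\Core(\C_i)$.
\end{theorem}

\begin{proof}
Let $d$ exceed the number of operations in every reference in $\varphi$.
Cutting trees at depth $d$ gives, for each sort, a finite set of frames
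with holes only at depth $d$ such that every value of that sort has a
decomposition along one of them.
We form one configuration for each choice of such a frame $F_y$, with
new variables, for $y=x$ and for each other free term variable $y$ of
$\varphi$.
Its parameters are the name variables of these frames and its unknowns
are their holes.

Suppose that each $y$ equals $F_y$.
Inspecting the frames then shows that a reference in $\varphi$ rooted at
$y$ is either undefined or equal to $h(p)$, where $h$ is a relabelling
and $p$ is a subpattern of $F_y$ that is not a hole.
Indeed, selection commutes with relabelling, and $h(\abs{c}{p})\at a$
equals $h'(p)$, where $h'$ is $h$ with $c:=a$ placed in front.
Every atom $\mathsf{is}_f(r)$, and every comparison atom with an
undefined argument, can therefore be replaced by a truth value.
Lemma~\ref{lem:relabel} removes the relabellings from the other
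comparison atoms.
Those of a name sort then reduce to name equalities, and the rest are
pattern atoms.

Finally, for each $y$ other than $x$, we apply Lemma~\ref{lem:match} to
$y=F_y$.
We conjoin the resulting formula $\mu$ to the transformed $\varphi$ and
pin the holes of $F_y$ to the resulting references.
The formula $\Core$ of this configuration says that $\varphi$ holds for
some $x$ and that all the variables $y$ have decompositions along the
chosen frames.
\end{proof}

Configurations will be modified by the following operation.

\begin{definition}
The \emph{expansion} of a class $K$ along a frame $F$ of its sort is
obtained as follows.
For each $z\in K$, take a copy $F_z$ of $F$ with new variables and
substitute it for $z$ in $\theta$.
The name variables of the copies become parameters.
Their holes replace the members of $K$ as unknowns, with the $i$th holes
of all the copies forming a new class $K_i$.
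If $z$ is pinned, apply Lemma~\ref{lem:match} to $r_z=F_z$, conjoin
$\mu$ to $\theta$, and pin the holes of $F_z$ accordingly.
\end{definition}

By Lemma~\ref{lem:match}, the witnesses for $\Core$ after an expansion
correspond to the witnesses before it, taken together with a
decomposition of each member of $K$ along $F$.

\subsection{Disagreements Between Patterns}\label{ssec:disagree}

We fix a configuration $\C$ from now on.
A class is \emph{anchored} if it has a pinned member and \emph{loose}
otherwise.
We choose a representative in each class, taking a pinned one where
possible, and write $\hat z$ for the representative of the class of $z$.
Let $m$ be the number of parameters.
Let $k$ bound the lengths of the lists $\bar a$ in the pattern atoms of
$\theta$, and let $L\geq 1$ bound the sizes of their arguments.
We put
\[ R=k+2m+2L. \]

\begin{definition}
Two patterns are \emph{similar} if they have the same frame and their
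corresponding unknowns lie in the same class.
A \emph{disagreement} is a pair $(z,t)$ of an unknown $z$ and a pattern
$t$ that is not an unknown of the class of $z$, such that $z$ and $t$
occur at the same position, below the same constructors, in two
arguments of a pattern atom.
It is \emph{proper} if no member of the class of $z$ occurs in $t$.

Let $z_1,\ldots,z_j$ be the occurrences of unknowns in $t$.
The disagreement is \emph{active} under an assignment if the value of
$\hat z$ has a decomposition along the frame of $t$ whose $i$th
component is $R$-close to the value of $\hat z_i$, for each $i$.
\end{definition}

Activity depends only on the values of the representatives.
An active disagreement is proper.
Otherwise $t$ would be a compound pattern, and the value of $\hat z$
would have the same size as one of its own proper subtrees.

\begin{lemma}\label{lem:false}
Consider an assignment to the parameters and unknowns under which each
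class is aligned over $\bar e$ and no disagreement is active.
Then every pattern atom of $\theta$ with two dissimilar arguments is
false, for all values of its other variables.
\end{lemma}

\begin{proof}
Suppose that such an atom is true, and let $s$ and $s'$ be dissimilar
arguments.
Let $E$ consist of the values of $\bar e$ and of the list $\bar a$ in
the atom, so that $|E|\leq k+m$.
The values of $s$ and $s'$ have the same shape.
A simultaneous descent through the two patterns therefore never meets
different constructors, and so it reaches a disagreement $(z,t)$.

The values of $z$ and $t$ have the same shape as well.
Each of their places is either a place of both $s$ and $s'$, or is
captured in both by a binder above it.
In the latter case both labels are values of parameters.
Hence $z$ and $t$ are aligned over $E$, and so are $\hat z$ and $t$.

The value of $t$ has a decomposition along the frame of $t$ whose
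components are the values of $z_1,\ldots,z_j$.
By Lemma~\ref{lem:frames}(2), the values of $\hat z$ and $t$ have
decompositions along this frame whose components are aligned over $E$.
By Lemma~\ref{lem:frames}(1), the $i$th component in the latter
decomposition of $t$ is $2L$-close to $z_i$, which is $m$-close to
$\hat z_i$.
The three distances add up to at most $R$.
Thus $(z,t)$ is active, contrary to assumption.
\end{proof}

The other pattern atoms can be reduced to atoms about single classes.

\begin{lemma}\label{lem:similar}
A pattern atom with pairwise similar arguments is effectively equivalent
to a formula built with connectives and name quantifiers from name
equalities and from comparison atoms in each of which the arguments are
unknowns of one class.
\end{lemma}

\begin{proof}
We use induction on the common frame.
If it is a hole there is nothing to do, and if it is a name variable the
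atom reduces to name equalities.

If its root is a constructor, the arguments are aligned exactly when
their $i$th children are aligned for every $i$.
The number of places carrying $\bar b$ is then the sum of the numbers
for the children.
That this sum is at least $n$ is a finite disjunction of conjunctions of
lower bounds on its summands.

Finally, let the arguments be $\abs{c_1}{p_1},\ldots,\abs{c_r}{p_r}$.
Take any name $d$ of the sort of the $c_i$ that is fresh for every $p_i$
and is not among $\bar a$ or $\bar b$.
The $i$th argument then equals $\abs{d}{(p_i[c_i:=d])}$.
Since $d$ is not among $\bar a$, alignment of the bodies $p_i[c_i:=d]$
over $\bar a$ forces them to carry $d$ at the same places.
The atom is therefore equivalent to the same atom on these bodies.
We quantify $d$ existentially, with its side conditions, and apply
Lemma~\ref{lem:relabel}.
All the resulting comparison atoms, including those that express
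freshness, have similar arguments with a smaller frame.
\end{proof}

\subsection{Eliminating the Unknowns in the Generic Case}\label{ssec:generic}

The \emph{base} of a class is the list of its pinned members if it is
anchored, and is its representative alone if it is loose.
We first eliminate the unknowns outside the bases.

\begin{lemma}\label{lem:table}
Let a class $K$ consist of its base $\bar u=u_1,\ldots,u_p$ and further
unknowns $\bar y$.
Let $\psi$ be a formula that does not rebind the parameters and in which
members of $K$ occur only in comparison atoms all of whose arguments are
members of $K$.
We can compute a formula $\psi'$ such that, whenever
$\Al(\bar u;\bar e)$ holds,
\[ \psi'\quad\mbox{if and only if}\quad
   \exists\bar y.\ \Al(K;\bar e)\wedge\psi. \]
The formula $\psi'$ has no new quantifiers over terms.
Its atoms are atoms of $\psi$ that do not mention $K$, name equalities,
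and atoms $\Ct_j$ whose argument list is $\bar u$ or $u_1$.
\end{lemma}

\begin{proof}
We take a disjunction over the possible equalities between the
parameters and argue within one case.
Let $E$ be a list of the parameters with one entry for each distinct
value.
Let $n\geq 1$ bound the subscripts of the atoms $\Ct_j$ in $\psi$.
A \emph{row} assigns to each member of $K$ an entry of $E$, all these
entries having one sort.
A \emph{table} is a function $T$ from rows to $\{0,\ldots,n\}$.
There are finitely many tables.
When $K$ is aligned over $E$, its table gives for each row the number of
places carrying that row, truncated at $n$.
At every other place, all the members carry one common label outside $E$.

For a table $T$, we obtain $\psi_T$ from $\psi$ by replacing the atoms
whose arguments $\bar w$ are members of $K$.
The atom $\Al(\bar w;\bar a)$ is replaced by the statement that, for
each row $\rho$ with $T(\rho)>0$, the entries of $\rho(\bar w)$ are all
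equal or all among $\bar a$.
The atom $\Ct_j(\bar w;\bar a;\bar b)$ is replaced by the conjunction of
this statement with the statement that either
\begin{enumerate}
\item the sum of $T(\rho)$ over the rows with $\rho(\bar w)=\bar b$ is
at least $j$, or
\item the entries of $\bar b$ are equal, they are not in $E$, and
$\Ct_j(u_1;;b_1)$ holds.
\end{enumerate}
Apart from the last atom, these are Boolean combinations of name
equalities.
If $K$ is aligned over $E$ and has the table $T$, each replacement is
equivalent to the atom that it replaces, for all values of $\bar a$ and
$\bar b$.
In that case $\psi_T$ is equivalent to $\psi$.

Now let $\bar c$ be a list of $p$ entries of $E$ of one sort, and let
$s$ be the sum of $T(\rho)$ over the rows with $\rho(\bar u)=\bar c$.
Require that $\bar u$ carry $\bar c$ at no fewer than $s$ places, and at
exactly $s$ places if none of the summands is $n$.
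Let $\chi_T$ be the conjunction of these requirements over all $\bar c$.
It is a Boolean combination of atoms $\Ct_j(\bar u;\bar e;\bar c)$.

If $K$ has the table $T$, then $\chi_T$ holds.
Conversely, suppose that $\bar u$ is aligned over $E$ and satisfies
$\chi_T$.
We can then distribute the places carrying each $\bar c$ among the rows
that extend $\bar c$, in the numbers prescribed by $T$.
This determines labels for $\bar y$ at these places, and we copy the
labels of $u_1$ at all other places.
The result is an aligned assignment to $K$ with the table $T$.
We may therefore take $\psi'$ to be $\bigvee_T(\chi_T\wedge\psi_T)$.
\end{proof}

We now transform $\theta$ in three steps.
\begin{enumerate}
\item Replace the pattern atoms that have dissimilar arguments by
$\bot$, and rewrite the others by Lemma~\ref{lem:similar}.
Call the result $\theta_0$.
\item Apply Lemma~\ref{lem:table} to each class in turn, obtaining
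$\theta_1$.
Only unknowns in the bases remain, and a loose representative $y$ occurs
only in atoms $\Ct_j(y;\bar a;b)$.
Let $N\geq 1$ bound the subscripts of these atoms.
\item Replace each pinned unknown $z$ by $r_z$.
For each loose representative $y$, take new set variables
$\bar X_y=X_{y,1},\ldots,X_{y,N}$ and replace $\Ct_j(y;\bar a;b)$ by
$b\in X_{y,j}$.
Call the resulting local formula $\theta_2$.
\end{enumerate}
Let $M$ exceed the number of disagreements and let $Q=(2R+2)L$.
Choose $H$ so that Theorem~\ref{th:variants} holds with $N$, $M$ and $Q$
for the sort $\tau_y$ of each loose representative $y$.

Call a disagreement \emph{anchored} if all the unknowns in it belong to
anchored classes.
The activity of such a disagreement is expressed by a local formula in
the references to which the representatives are pinned.
To write it, we quantify over the name variables of the frame, obtain
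references for the components from Lemma~\ref{lem:match}, and express
$R$-closeness by a disjunction over the sorts of at most $R$
existentially quantified names.

\begin{definition}
Let $\gamma$ be the local formula which says that no anchored
disagreement is active and that, for each anchored class, the references
$r_z$ of its pinned members are defined and aligned over $\bar e$.
With $y$ ranging over the loose representatives, we put
\[ \Gen(\C)=\exists\bar e\ \exists(\bar X_y)_y.\
   \gamma\wedge\theta_2\wedge\textstyle\bigwedge_y\Lg_{\tau_y,H}(\bar X_y). \]
\end{definition}

This local formula captures the generic case in the following sense.

\begin{theorem}\label{th:generic}
\mbox{}
\begin{enumerate}
\item If $\Full(\C)$ has a witness under which no disagreement is active
and every loose representative has size greater than $H$, then
$\Gen(\C)$ holds.
\item $\Gen(\C)$ implies $\Core(\C)$.
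\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Lemmas~\ref{lem:false} and~\ref{lem:similar} show that the
witness satisfies $\theta_0$.
By Lemma~\ref{lem:table} it satisfies $\theta_1$.
Taking $\bar X_y$ to be the $N$-profile of $y$ makes all the conjuncts
of $\Gen(\C)$ true.

For (2), take a witness for $\Gen(\C)$ and give each pinned unknown $z$
the value of $r_z$.
For each loose representative $y$, Theorem~\ref{th:variants} supplies
$M$ candidate values with the profile $\bar X_y$.
Choose one candidate for each $y$, uniformly and independently.
We claim that each disagreement $(z,t)$ is active with probability at
most $1/M$.
Improper disagreements are never active, and anchored ones are excluded
by $\gamma$.
Two cases remain.

Suppose that the class of $z$ is loose.
Fix the choices for all other classes.
Since the disagreement is proper, this fixes the values of the
$\hat z_i$.
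If two candidates for $\hat z$ both make it active, then they have
decompositions along the frame of $t$ with $2R$-close components.
By Lemma~\ref{lem:frames}(3) they have the same size, and so they have
the same shape by the choice of candidates.
The same lemma then makes them $Q$-close, which is impossible.

Suppose instead that the class of $z$ is anchored and that the class of
some $z_i$ is loose.
Fix the choices for all classes other than that of $z_i$.
If two candidates for $\hat z_i$ both make the disagreement active, then
each is $R$-close to the $i$th component in some decomposition of the
fixed value of $\hat z$.
By Lemma~\ref{lem:frames}(1) they are $(2R+2L)$-close and hence
$Q$-close.
This too is impossible.

There are fewer than $M$ disagreements, so some choice makes none of
them active.
Since this choice has the prescribed profiles, it satisfies $\theta_1$.
Lemma~\ref{lem:table} supplies values for the remaining unknowns that
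align each class over $\bar e$ and satisfy $\theta_0$.
The representatives are unchanged, and so there is still no active
disagreement.
By Lemmas~\ref{lem:false} and~\ref{lem:similar}, these values satisfy
$\theta$.
\end{proof}

\subsection{Refining a Configuration}\label{ssec:refine}

The witnesses not covered by Theorem~\ref{th:generic} have an active
disagreement or a small loose representative.
In either case we can dispense with one class.

\begin{definition}
The \emph{refinements} of $\C$ are the following configurations.
\begin{enumerate}
\item For each proper disagreement $(z,t)$, expand the class of $z$
along the frame of $t$.
Unite each new class $K_i$ with the class of the $i$th occurrence $z_i$
of an unknown in $t$, and add $L(R+2L)$ new parameters of each name
sort.
\item For each loose class and each frame of its sort that has no holes
and has size at most $H$, expand the class along the frame.
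\end{enumerate}
\end{definition}

Up to the choice of new variables there are finitely many refinements.
They can be computed, and each has one class fewer than $\C$.

\begin{theorem}\label{th:refine}
For each refinement $\C'$ of $\C$, the formula $\Core(\C')$ implies
$\Core(\C)$.
Moreover, $\Full(\C)$ implies $\Gen(\C)\vee\bigvee_{\C'}\Full(\C')$.
\end{theorem}

\begin{proof}
The first claim holds for expansions, and neither uniting classes nor
adding unused parameters affects $\Core$.

For the second claim, take a witness for $\Full(\C)$.
Suppose that a disagreement $(z,t)$ is active, and hence proper.
By Lemma~\ref{lem:frames}(2), all the members of the class of $z$ have
decompositions along the frame of $t$ whose corresponding components are
aligned over $\bar e$.
By Lemma~\ref{lem:frames}(1) and activity, the $i$th component for
$\hat z$ is $(R+2L)$-close to $\hat z_i$.
There are at most $L$ components, so the new parameters can be given
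values that include all the names needed for these alignments.
Each united class is then aligned over the enlarged list of parameters,
and so is each untouched class.
This gives a witness for $\Full(\C')$, where $\C'$ is the refinement for
$(z,t)$.

Suppose next that a loose representative has size at most $H$.
The members of its class have the same shape, so they have
decompositions along one frame without holes of size at most $H$.
This gives a witness for $\Full(\C')$ for a refinement of the second
kind.
If neither supposition holds, Theorem~\ref{th:generic}(1) applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Every formula of $\logic$ is effectively equivalent to a local formula.
There is an algorithm that, given a signature and a sentence of $\logic$
over it, decides whether the sentence is true.
\end{theorem}

\begin{proof}
By recursion on the number of classes, define the local formula
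\[ \Elim(\C)=\Gen(\C)\vee\textstyle\bigvee_{\C'}\Elim(\C'), \]
where $\C'$ ranges over the refinements of $\C$.
An induction using Theorems~\ref{th:generic}(2) and~\ref{th:refine}
shows that $\Full(\C)$ implies $\Elim(\C)$ and that $\Elim(\C)$ implies
$\Core(\C)$.
If all classes are singletons, the three formulas are equivalent.
By Theorem~\ref{th:initial}, we can therefore eliminate an existential
term quantifier in front of a local formula.

Local formulas are closed under the connectives and under all the other
quantifiers.
Starting from Theorem~\ref{th:translate}, we can thus remove the term
quantifiers from the inside out.
No step introduces a free variable, so a sentence becomes a local
sentence, and Theorem~\ref{th:base} decides it.
\end{proof}

\section{An Application: Equations Between Typed $\lambda$-Terms}
\label{sec:lambda}

A higher-order pattern is a $\lambda$-term in which each quantified
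variable is applied only to distinct bound variables~\cite{miller91}.
Lugiez showed that first-order formulas over equations between such
terms are decidable~\cite{lugiez95}.
We now remove the distinctness requirement and add quantification over
names.

Fix a finite set $\mathcal{T}$ of simple types that contains both sides
of each of its arrow types.
Fix also finitely many constants with types in $\mathcal{T}$, and
infinitely many names of each type in $\mathcal{T}$.
A term variable of type $\alpha\in\mathcal{T}$ ranges over the
$\beta\eta$-classes of terms of type $\alpha$ whose only free symbols
are constants and names.
A name variable ranges over the names of its type.

\begin{definition}
A \emph{weak pattern} is a $\beta$-normal, $\eta$-long term with a type
in $\mathcal{T}$, built from constants and variables, in which each
argument of a term variable is the $\eta$-long form of a
$\lambda$-bound variable or of a name variable.
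Arguments may be repeated.
\end{definition}

For example, the following formula over weak patterns says that the
normal form of $X:o\to o$ uses its argument at least twice:
\[ \exists Y.\ (\lambda x.\,Y\,x\,x)=(\lambda x.\,X\,x)\wedge
   \forall Z.\,\bigl((\lambda xy.\,Y\,x\,y)\neq(\lambda xy.\,Z\,x)\wedge
   (\lambda xy.\,Y\,x\,y)\neq(\lambda xy.\,Z\,y)\bigr). \]

\begin{theorem}\label{th:lambda}
The truth of first-order sentences whose atoms are $\beta\eta$-equations
between weak patterns is decidable.
This remains so if some or all of the term quantifiers are restricted to
terms without names.
\end{theorem}

\begin{proof}
Take a name sort $\nu_\alpha$ for each $\alpha\in\mathcal{T}$ and a data
sort for each base type.
For $\alpha=\alpha_1\to\cdots\to\alpha_n\to o$, let $\alpha^*$ be the
sort $\abs{\nu_{\alpha_1}}{\cdots\abs{\nu_{\alpha_n}}{o}}$.
Each constant of type $\alpha$ gives a constructor
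$\alpha_1^*\times\cdots\times\alpha_n^*\to o$.
Each type $\alpha\in\mathcal{T}$ gives a constructor
$\nu_\alpha\times\alpha_1^*\times\cdots\times\alpha_n^*\to o$, which
represents a term headed by a name or a bound variable.
Reading $\lambda$ as abstraction yields a bijection between the
$\beta$-normal, $\eta$-long terms of type $\alpha$, modulo renaming of
bound variables, and the values of sort $\alpha^*$.

If $X$ has the normal form $\lambda x_1\ldots x_n.\,U$ and
$a_1,\ldots,a_n$ are names, then the normal form of
$X\,a_1\cdots a_n$ results from replacing each $x_i$ by $a_i$ in $U$.
It corresponds to $X\at a_1\at\cdots\at a_n$, whether or not the $a_i$
are distinct.
Instantiation is definable in $\logic$, because $y=x\at a$ is equivalent
to $\exists c\,\exists w.\ x=\abs{c}{w}\wedge y=w[c:=a]$.

To translate an equation, rename its $\lambda$-bound variables apart and
quantify them existentially as distinct names that are fresh for its
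free variables.
Then translate $\lambda$ by abstraction, applications of term variables
by instantiation, and all other heads by the constructors above.
The freshness conditions prevent unintended capture, so each side
evaluates to the value that corresponds to its normal form.
The absence of names from $X$ is expressed by $\forall a.\,a\fresh X$,
taken over all name sorts.
Theorem~\ref{th:main} decides the translated sentence.
\end{proof}

\section{A Limit: Equality up to Permutation}\label{sec:limit}

Our procedure depends on the fact that each atom moves only boundedly
many names.
The most natural relation that lacks this property is the one underlying
equivariant unification~\cite{cheney10}.
We write $v\sim w$ if $\pi(v)=w$ for some sort-preserving permutation
$\pi$ of the names.
Unification with respect to $\sim$ is decidable, but the following
theorem shows that the first-order theory is not.
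We use Slobodskoi's theorem that no algorithm decides whether a
universal sentence of group theory holds in all finite
groups~\cite{slobodskoi81}.

\begin{theorem}\label{th:limit}
Consider the signature with one name sort $\nu$, one data sort $\delta$,
and the constructors $\mathit{var}:\nu\to\delta$ and
$\mathit{app}:\delta\times\delta\to\delta$.
Truth is undecidable for sentences $\exists\bar x\,\forall a.\,\varphi$
in which $a$ is a name variable and $\varphi$ is a quantifier-free
formula over the constructors, $=$, $\fresh$ and $\sim$.
\end{theorem}

\begin{proof}
Negate a universal sentence of group theory, put it in disjunctive form
and name all its subterms.
The identity is the unique solution of $gg=g$, and inverses are
characterized by their products.
It is therefore undecidable whether a finite system of conditions
$g_ig_j=g_k$ and $g_i\neq g_j$ in unknowns $g_1,\ldots,g_n$ has a
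solution in some finite group.
Given such a system, consider the sentence
$\exists s\,t_1\ldots t_n\,\forall a.\,\varphi$, where $\varphi$ is the
conjunction of
\begin{enumerate}
\item $s\sim t_i$ and $(a\fresh s\leftrightarrow a\fresh t_i)$, for each
$i$;
\item $\mathit{app}(s,t_j)\sim\mathit{app}(t_i,t_k)$, for each condition
$g_ig_j=g_k$; and
\item $t_i\neq t_j$, for each condition $g_i\neq g_j$.
\end{enumerate}

Suppose that the system has a solution in a finite group $G$.
Identify $G$ with a set of names, and let $G$ act on these names by left
multiplication and fix all other names.
Choose a value $s$ whose set of free names is $G$, and put
$t_i=g_i(s)$.
These values satisfy the sentence.

Conversely, take values that satisfy the sentence, and let $D$ be the
finite set of free names of $s$.
By (1), each $t_i$ equals $g_i(s)$ for a unique permutation $g_i$ of
$D$.
A permutation witnessing (2) maps $s$ to $t_i$, so it agrees with $g_i$
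on $D$.
Since $D$ is also the set of free names of $t_j$, it follows that
$t_k=g_i(g_j(s))$ and hence that $g_ig_j=g_k$.
Condition (3) gives $g_i\neq g_j$.
The system thus has a solution in the symmetric group on $D$.
\end{proof}

\section{Related Work and Conclusion}\label{sec:conclusion}

We have shown that first-order statements about terms with binders are
decidable when they use abstraction, freshness, swapping and the
substitution of names for names, with unrestricted quantification over
terms and names.
Equality up to an arbitrary permutation cannot be added to this list.
Neither can the substitution of terms for names, which expresses
second-order unification and so leads to undecidability already for
existential sentences~\cite{goldfarb81}.

The closest earlier results are those of Lugiez~\cite{lugiez95} for
higher-order patterns and of Ayala-Rinc\'on, Fern\'andez,
Nantes-Sobrinho and Vale~\cite{ayala21} for nominal equational problems.
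Both extend the disunification rules of Comon and
Lescanne~\cite{comon89} to languages with binders.
In both, as in nominal unification~\cite{urban04}, the names that are
bound or permuted are fixed by the formula, and they are renamed
injectively.
Variables for names are treated by Cheney~\cite{cheney10}, by
Lakin~\cite{lakin11}, and by Schmidt-Schau{\ss}, Sabel and
Kutz~\cite{schmidt19}, in each case for existential problems.

Several ingredients of our proof have precedents.
The use of selectors in eliminating quantifiers over terms goes back to
Mal'cev~\cite{malcev71}.
Kuncak and Rinard~\cite{kuncak03} separate the shape of a term from its
labels and count tuples of labels, following Feferman and
Vaught~\cite{feferman59}; Lemma~\ref{lem:table} is an argument of this
kind.
Their setting has no binders and no relation between a term and the
names that occur in it.
In the presence of that relation, we count tuples of labels only for
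values that are aligned over boundedly many names.
Theorem~\ref{th:variants} plays a role similar to that of the sufficient
surjectivity condition which Suter, Dotta and Kuncak~\cite{suter10} use
for quantifier-free formulas about data types.

The problem that we have solved is not elementary, since this is already
so for finite trees with a binary constructor~\cite{vorobyov96}.
We have not determined its complexity for a fixed number of quantifier
alternations.
We also leave open whether the sizes of terms can be added to the
arithmetic part of the logic.

\end{document}
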